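# Real non-singular cubic hypersurfaces of arbitrary dimension: fundamental groups and deformation classes of lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a real non-singular cubic hypersurface of dimension $n\ge4$. We prove that the fundamental group of its real locus, when this locus is connected, is the free product of $\mathbb Z/2$ and a free group. Two real lines on $X$ can be deformed into each other on $X$ if and only if they are homologous modulo 2. The real Fano variety has exactly $1+\binom b2$ components, where $b=\dim H_1(X_{\mathbb R};\mathbb Z/2)$, and the deformation classes of pairs $(X,l)$ over the class of $X$ are read off from a subgroup of $S_b$. Cup products in the complement of $X_{\mathbb R}$ vanish unless $3$ divides $n$. In contrast, in any fixed range of degrees, the higher homology of $X_{\mathbb R}$ and the homotopy type of a component of the Fano variety can be arbitrary.

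> *La mathématique est l'art de donner le même nom à des choses différentes.*
> Henri Poincaré, *Science et méthode* (1908)

## 1. Introduction

### 1.1. Sketch of principal results

Real cubics have been understood one dimension at a time. Cubic surfaces and their real lines were treated by Schläfli, Klein and B. Segre [Se]. Krasnov classified cubic threefolds up to deformation [Kr1] and found the topology of their Fano surfaces [Kr2]. Finashin and Kharlamov classified cubic threefolds with a marked line [FK3]. They also classified cubic fourfolds [FK1] and showed that a connected real cubic fourfold is a connected sum of $\mathbb{RP}^4$ with copies of $S^2\times S^2$ and $S^1\times S^3$ [FK2].

Beyond dimension four there is no classification, either topological or up to deformation. The closest result to ours that holds in all dimensions is due to Benoist and Wittenberg: real lines generate $H_1(X_{\mathbb R};\mathbb Z/2)$ [BW, Theorem 9.23]. An elementary proof was given in [FK4].

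This paper answers the following questions for all $n\ge 4$ at once.

*What is the fundamental group of a real cubic?* If $X_{\mathbb R}$ is connected, it is the free product of $\mathbb Z/2$ and a free group, and every rank occurs (Theorems 3.1.1 and 3.4.1). So the exotic cubic threefold, which is a Seifert manifold, has no higher-dimensional counterpart as far as $\pi_1$ is concerned.

*What are the deformation classes of real lines?* On a given cubic, the homology class of a line is a complete invariant, and we list the classes that occur (Theorem 3.2.1). One component of the real Fano variety is distinguished. The others are indexed by the pairs of elements of a set of size $b$, and the monodromy acts through permutations of this set. For a maximal cubic threefold, [FK3] indexes the 15 tori of the Fano surface by the pairs of nodes of a 6-nodal degeneration. Our result shows that this pattern is present on every real cubic of higher dimension.

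*How complicated can the rest of the topology be?* The complement of $X_{\mathbb R}$ is homotopy equivalent to the mapping cone of a map to a sphere. Its cup products vanish, except possibly for one square when $3\mid n$ (Theorem 3.3.1). On the other hand, the groups $H_2,\dots,H_k$ of $X_{\mathbb R}$ can be prescribed freely, and every finitely presented group is the fundamental group of a component of a real Fano variety (Theorem 3.4.1).

We do not classify the cubics themselves. The classification of pairs $(X,l)$ obtained here is relative to the deformation class of $X$.

### 1.2. Main tools and constructions

Every real cubic is a smoothing of a one-nodal one, and a one-nodal cubic is encoded by the intersection $A$ of a quadric and a cubic. This is the method of [Kr1], [Kr2], [FK1] and [FK4]. The description of lines by pairs of points of $A$ is classical, see [CG]. The new observation is that $A$ may be arbitrarily complicated, yet the position of its components in the quadric is so restricted that they contribute only free generators to $\pi_1$.

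We bound the number of components of the Fano variety from above by Morse–Bott theory, and from below by homology classes. The Galkin–Shinder relation [GS], studied over $\mathbb R$ by Kharlamov and Răsdeaconu [KR], offers another route to mod 2 Betti numbers of the Fano variety. We do not use it. The examples in Section 8 use a device that I know from Nesterov [Ne]: maximizing a sum of squares of quadrics amounts to maximizing a cubic form on a larger sphere.

### 1.3. Structure of the paper

Section 2 describes nodal cubics and sorts them into five types. Section 3 states the main theorems. In Section 4 we compute the fundamental group. Sections 5 and 6 give the upper and the lower bound for the number of components of the Fano variety. Section 7 treats the complement, Section 8 contains the constructions, and Section 9 collects remarks on sharpness.

### 1.4. Conventions

A cubic $X\subset P^{n+1}$ is *non-singular* if it has no complex singular points. *Deformations* are paths of real non-singular cubics. The Fano variety of lines on $X$ is denoted $F(X)$. Unless stated otherwise, $n\ge4$ and homology has coefficients in $\mathbb Z/2$.

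We write $h=w_1(\mathcal O(1))$, $\mathbb Z^{*r}$ for the free group of rank $r$, and
$$N(b)=1+\binom b2,\qquad\text{so that}\qquad N(a+1)=N(a)+a .$$
Two spaces have the same *$k$-type* if their $k$-th Postnikov stages are homotopy equivalent. In Sections 2 and 4–8 a letter denotes the real locus of a variety, and complex loci carry the subscript $\mathbb C$.

## 2. Nodal cubics and their quadrocubics

### 2.1. Passing to a wall [FK1], [FK4]

Let $E=\mathbb R^{n+1}$. For a quadratic form $f_2$ and a cubic form $f_3$ on $E$, put
$$X_\varepsilon=\{\varepsilon t^3+tf_2(x)+f_3(x)=0\}\subset P(\mathbb R\oplus E),$$
$$Q=\{f_2=0\}\subset P(E),\qquad A=\{f_2=f_3=0\}\subset Q .$$
As in [FK3], we call $A$ the *quadrocubic*.

**2.1.1. Proposition.** *In suitable coordinates, every real non-singular cubic is deformation equivalent to $X_\varepsilon$ for all small $\varepsilon>0$, where $f_2$ is non-degenerate and $A_{\mathbb C}$ is a transverse intersection.*

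*Proof.* A generic path from the given cubic to the discriminant first meets it at a cubic with one singular point, a real node. Place the node at $e=(1:0)$. The equation becomes $tf_2+f_3=0$, and the absence of other singular points is equivalent to transversality [FK4, Lemma 2.1]. The pencil $X_\varepsilon$ crosses the discriminant transversally. Changing the signs of $t$ and $f_2$ changes the sign of $\varepsilon$. ∎

We fix such a pencil. Let $\langle\,,\rangle$ be the polar form of $f_2$ and $(p,q)$ its signature, so that $p+q=n+1\ge5$. Write $E=E_+\oplus E_-$ and $f_2(x)=|x_+|^2-|x_-|^2$. The regions $R_\pm=\{\pm f_2>0\}\subset P(E)$ retract to $\mathbb{RP}^{p-1}$ and $\mathbb{RP}^{q-1}$. The preimage of $Q$ in the unit sphere is $\tilde Q=S^{p-1}\times S^{q-1}$, and $\tilde A\subset\tilde Q$ denotes the preimage of $A$.

If $\min(p,q)=1$, then $Q$ is a sphere. If $p,q\ge2$, then $Q$ is covered by real lines and $H^1(Q)=\{0,h\}$. Its fundamental group is $\mathbb Z/2$ for $p,q\ge3$ and $\mathbb Z$ for $\min(p,q)=2$. In the latter case $Q$ and the closure of the region that retracts to $\mathbb{RP}^1$ have the same fundamental group.

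Let $A_1,\dots,A_a$ be the components of $A$. Since $A_{\mathbb C}$ is irreducible and spans $P^n$, no $A_i$ lies in a hyperplane.

By the Morse lemma, $X_0$ is a cone over $\tilde Q$ near $e$, and $X_\varepsilon$ is obtained by replacing this cone with $D^p\times S^{q-1}$. We denote by $\kappa\colon X_\varepsilon\to X_0$ the map that collapses the vanishing sphere $S^{q-1}$.

### 2.2. Position of the quadrocubic

Let $p,q\ge2$. The hypersurface $A\subset Q$ is dual to $h$ and has normal bundle $\mathcal O(3)$. Hence a component of $A$ is one-sided exactly when $h$ is non-zero on it. A component is non-separating exactly when it is dual to $h$. The number of non-separating components is therefore odd.

**2.2.1. Lemma.** *Let $p,q\ge2$.*

1. *If $A_1$ is one-sided, then $h$ vanishes on all other components and $\pi_1(A_1)\to\pi_1(Q)$ is onto. A one-sided component exists whenever $p,q\ge3$.*
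2. *If $A$ is two-sided, then all maps $\pi_1(A_i)\to\pi_1(Q)=\mathbb Z$ are trivial. Either exactly one component is non-separating, or $a=3$ and all three are non-separating.*

*Proof.* (1) A one-sided component is dual to $h$, so $h$ vanishes on its complement. If $p,q\ge3$, then $Q$ contains a real plane and $h^2\ne0$. Hence $h$ is non-zero on any component dual to $h$. Surjectivity is clear in this case, since $\pi_1(Q)=\mathbb Z/2$.

Let $\min(p,q)=2$. The preimage $\tilde A_1$ is connected and cuts $\tilde Q$ into two halves, which the antipodal map interchanges. The images of their integral first homology groups in $H_1(\tilde Q;\mathbb Z)=\mathbb Z$ thus coincide. By the Mayer–Vietoris sequence these images generate $\mathbb Z$, so each half carries the generator. By the same sequence, so does $\tilde A_1$. The image of $\pi_1(A_1)$ in $\pi_1(Q)=\mathbb Z$ therefore contains $2\mathbb Z$. It also contains an odd element, because $h\neq0$ on $A_1$.

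(2) The intersection number with a two-sided non-separating component is a non-zero homomorphism $\pi_1(Q)\to\mathbb Z$, hence injective. It vanishes on all loops in $A$.

A real line of $Q$ cannot lie in $A$, since $h|_A=0$. It therefore meets $A$ in at most three points, and it meets every non-separating component. If there are three such components, it meets no other. As real lines cover $Q$, there is then no other component. ∎

### 2.3. Five types of walls

Every pencil belongs to exactly one of the types in Table 1. The last column is justified in Section 4.

**Table 1.**

| Type | Condition | $b=\dim H_1(X_\varepsilon)$ |
|---|---|---|
| I | $a=0$ | $1$ |
| II | $q=1$, $a\ge1$ | $a$ |
| III | $p=1$, $a\ge1$ | $a+1$ |
| IV | $p,q\ge2$, not of type V | $a$ |
| V | $q=2$, $A$ two-sided | $a+1$ |

## 3. Main results

Throughout this section $X$ is a real non-singular cubic of dimension $n\ge4$, and $b=\dim H_1(X_{\mathbb R})$.

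### 3.1. The fundamental group

It is classical that a disconnected real cubic is $\mathbb{RP}^n\sqcup S^n$.

**3.1.1. Theorem.** *If $X_{\mathbb R}$ is connected, then $\pi_1(X_{\mathbb R})\cong\mathbb Z/2*\mathbb Z^{*(b-1)}$.*

### 3.2. Lines

Let $\sigma\in H_1(X_{\mathbb R})$ be the class of a plane section.

**3.2.1. Theorem.**

1. *Two real lines lie in the same component of $F_{\mathbb R}(X)$ if and only if they realize the same class in $H_1(X_{\mathbb R})$.*
2. *There is a basis $m_1=\sigma,m_2,\dots,m_b$ of $H_1(X_{\mathbb R})$ such that the classes of real lines are exactly $\sigma$ and $\sigma+m_i+m_j$ for $1\le i<j\le b$.*

*In particular, $F_{\mathbb R}(X)$ has exactly $1+\binom b2$ components.*

**3.2.2. Corollary.** *Two pairs $(X,l)$ and $(X',l')$ are deformation equivalent if and only if some deformation of $X$ into $X'$ carries $[l]$ to $[l']$. The monodromy fixes the component of class $\sigma$ and permutes the others through a subgroup $G\subset S_b$ acting on the pairs $\{i,j\}$. The number of deformation classes of pairs over the class of $X$ is one plus the number of orbits of $G$ on these pairs.*

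### 3.3. The complement

**3.3.1. Theorem.** *The complement $U=\mathbb{RP}^{n+1}\smallsetminus X_{\mathbb R}$ is homotopy equivalent to the mapping cone of a map from a finite complex to a sphere. Over any field, all products of classes of positive degree in $H^*(U)$ vanish if $3\nmid n$. If $n=3k$, these products span a subspace of $H^{2k}(U)$ of dimension at most one.*

### 3.4. Realization

**3.4.1. Theorem.** *Let $K$ be a connected finite complex and $k\ge1$. For all large $n$ there is a real non-singular cubic $X$ of dimension $n$ such that*

1. *$X_{\mathbb R}$ has the $k$-type of $\mathbb{RP}^\infty\vee S^1\vee\Sigma K$, and $U$ has the $k$-type of $S^1\vee\Sigma K$;*
2. *some component of $F_{\mathbb R}(X)$ has the $k$-type of $K$.*

*Moreover, every value $b\ge1$ is attained by connected cubics of all large dimensions.*

Thus the cubic retains only the suspension of $K$, while its variety of lines retains $K$ itself.

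## 4. The fundamental group

### 4.1. The punctured nodal cubic

Let $X^\circ=X_0\smallsetminus e$, and let $\rho\colon X^\circ\to P(E)$ be the projection from $e$. Over $R_\pm$ it is a diffeomorphism, with inverse $t=-f_3/f_2$. Over $x\in A$ its fibre is $L_x\smallsetminus e$, where $L_x$ is the line through $e$ and $x$. The rest of $Q$ is not in the image.

Along $A$ the functions $f_2,f_3$ are part of a local coordinate system. Hence $Z=\rho^{-1}(A)$ is a smooth two-sided hypersurface of $X^\circ$, cut out by $f_2$, and it is a line bundle over $A$. Cutting along $Z$ shows that
$$X^\circ\simeq\text{ the double mapping cylinder of }\ \bar R_+\leftarrow A\to\bar R_- .\tag{4.1}$$

The link of $e$ is given in the chart $t=1$ by $|x|=\delta$ and $f_2+f_3=0$. After rescaling it is a small perturbation of $\tilde Q$, and we identify the two. The link meets $Z$ along $\tilde A$. Its part where $f_3>0$ lies over $R_-$, and its part where $f_3<0$ lies over $R_+$. If $\min(p,q)=2$, we denote by $v$ a generator of $\pi_1(\tilde Q)=\mathbb Z$.

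**4.1.1. Proposition.** *Let $a\ge1$.*

1. *If $\min(p,q)=1$, or if $p,q\ge2$ and $A$ has a one-sided component, then $\pi_1(X^\circ)=\mathbb Z/2*\mathbb Z^{*(a-1)}$, and all loops of the link are trivial in this group.*
2. *If $\min(p,q)=2$ and $A$ is two-sided, then $\pi_1(X^\circ)=\mathbb Z*\mathbb Z/2*\mathbb Z^{*(a-1)}$. The loop $v$ is a word in which the generator of the first factor occurs exactly once, with exponent $\pm1$.*

*Proof.* Apply van Kampen's theorem to (4.1). The group is generated by $\pi_1(R_+)$, $\pi_1(R_-)$ and one letter for each of $A_2,\dots,A_a$. The relations come from loops in the $A_i$.

(1) If $\min(p,q)=1$, then $Q$ and the components of the link are simply connected. There are no relations, and the groups $\pi_1(R_\pm)$ are $1$ and $\mathbb Z/2$.

Suppose that $A_1$ is one-sided. By Lemma 2.2.1(1), the relations from $A_1$ identify a generator of $\pi_1(R_+)$ with a generator of $\pi_1(R_-)$. At least one of these groups is $\mathbb Z/2$, so they merge into one group $\mathbb Z/2$, detected by $h$. The relations from the other $A_i$ involve only elements on which $h$ vanishes, and these are already trivial. If $\min(p,q)=2$, then $v$ is represented by a loop in $\tilde A_1$. Since $h$ vanishes on it, $v$ is trivial.

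(2) By Lemma 2.2.1(2) there are no relations, which gives the free product. Let $A_1$ be non-separating, and let $Q'$ be $Q$ cut along $A_1$. All loops in $Q'$ are trivial in $\pi_1(Q)$. Choose the base point and the connecting paths for van Kampen's theorem in $Q'$, reaching $A_1$ from one fixed side.

Take a loop in $Q$ that is transverse to $A$ and crosses $A_1$ once. It generates $\pi_1(Q)$, so its preimage in $\tilde Q$ represents $v^{\pm1}$. This preimage is divided by $\tilde A$ into arcs lying alternately over $R_+$ and $R_-$. An arc contributes a non-trivial element of $\pi_1(R_\pm)$ only if it reaches $A_1$ from the other side, and then it contributes a generator.

There are exactly two such arcs, and they are antipodal. Since $f_3$ is odd, one lies over $R_+$ and the other over $R_-$. So the generator of the infinite cyclic vertex group occurs exactly once. ∎

### 4.2. Proof of Theorem 3.1.1

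Up to homotopy, $X_\varepsilon$ is $X^\circ$ with $D^p\times S^{q-1}$ attached along the link.

*Type I.* Here $\min(p,q)\le1$. If $Q$ is empty, then $X^\circ=\mathbb{RP}^n$, and the smoothing adds a sphere or nothing. Otherwise $X^\circ=R_+\sqcup R_-$ consists of a ball and a punctured $\mathbb{RP}^n$, which are either capped off or joined by a tube. In all cases one component has fundamental group $\mathbb Z/2$, and the other, if present, is simply connected.

*Type II.* Two $n$-discs are attached, and $\pi_1=\mathbb Z/2*\mathbb Z^{*(a-1)}$.

*Type III.* A tube is attached, and $\pi_1=\mathbb Z/2*\mathbb Z^{*a}$.

*Type IV.* If $A$ has a one-sided component, the group does not change. Otherwise $p=2$, and the attachment kills $v$. By Proposition 4.1.1(2), this eliminates the first free factor. In both cases $\pi_1=\mathbb Z/2*\mathbb Z^{*(a-1)}$.

*Type V.* The link and $D^p\times S^1$ have the same fundamental group, so $\pi_1=\pi_1(X^\circ)=\mathbb Z/2*\mathbb Z^{*a}$.

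This proves the theorem and the last column of Table 1. ∎

Attaching the cone over the link instead, we obtain the following.

**4.2.1. Corollary.** *Let $a\ge1$. Then $\dim H_1(X_0)$ equals $a$ if $p,q\ge2$, and $a+1$ if $\min(p,q)=1$. The map $\kappa_*\colon H_1(X_\varepsilon)\to H_1(X_0)$ is injective in type II and bijective in types III and IV. In type V it is onto with kernel $\{0,v\}$, and $v\ne0$.* ∎

## 5. The Fano variety near a wall

### 5.1. Lines on the nodal cubic

Put $F_\varepsilon=F(X_\varepsilon)$. The lines of $X_0$ through $e$ are the lines $L_x$, and they form a copy of $A$ in $F_0$. Let $F^\circ=F_0\smallsetminus A$.

At a line lying in the smooth locus of a cubic, the equations of the Fano scheme are transverse ([AK], [CG, Lemma 7.7]). So $F^\circ$ is a manifold of dimension $2n-4$. For the same reason, the varieties $F(X)$ form a locally trivial bundle over each deformation class.

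A line in $F^\circ$ is the graph of a linear function $t$ on a 2-plane $\Pi\subset E$ such that $f_3=-tf_2$ on $\Pi$. If $f_2|_\Pi\ne0$, the zeros of $f_2|_\Pi$ form a subscheme of $A_{\mathbb C}$ of length two, which determines the line. In particular, two points $x,y\in A$ with $\langle x,y\rangle\ne0$ determine a line $\lambda(x,y)\in F^\circ$. On the plane spanned by $e,x,y$, with coordinates $(t,\xi x+\eta y)$, the equation of $X_\varepsilon$ reads
$$\varepsilon t^3+\xi\eta\,\bigl(2\langle x,y\rangle t+\ell(\xi,\eta)\bigr)=0,\qquad \ell\text{ linear}.\tag{5.1}$$
For $\varepsilon=0$ this is the triangle $L_x\cup L_y\cup\lambda(x,y)$.

**5.1.1. Lemma.** *The closure of $F^\circ$ in $F_0$ is non-empty and has at most $N(a)$ components. If $\min(p,q)=1$, then $\lambda$ maps each $A_i\times A_j$ with $i<j$ diffeomorphically onto a component of $F^\circ$.*

*Proof.* Consider the Hilbert square of $A_{\mathbb C}$, which is non-singular. Its real locus consists of the components $A_i\times A_j$ with $i<j$ and of one more connected piece. That piece is made of conjugate pairs, real tangent directions, and pairs of points of one $A_i$. It is connected because $A_{\mathbb C}\smallsetminus A$ is connected, every tangent direction is a limit of conjugate pairs, and every pair of points of $A_i$ can be moved to a tangent direction. So the real locus has $N(a)$ components.

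The construction above gives a real rational map from the Hilbert square to $F_{0,\mathbb C}$. It is regular outside a subset of codimension at least two, whose removal does not change the real components. Its image contains all lines of $F^\circ$ with $f_2|_\Pi\ne0$.

These lines are dense in $F^\circ$. Indeed, $f_2|_\Pi=0$ forces $P(\Pi)\subset A$. The lines on the non-linear irreducible variety $A_{\mathbb C}$ form a family of dimension less than $2n-6$, and each carries a 2-parameter family of graphs. This proves the first claim.

If $\min(p,q)=1$, then $f_2$ vanishes on no real 2-plane, and the rational map identifies the real Hilbert square with $F^\circ$. ∎

### 5.2. The smoothing

For $x\in A$, the form $f_2$ induces a form of signature $(p-1,q-1)$ on $x^\perp/x$.

**5.2.1. Proposition.** *Near $\varepsilon=0$, the space of pairs $(l,\varepsilon)$ with $l\subset X_\varepsilon$ is a manifold. On it, $\varepsilon$ is a Morse–Bott function with critical set $A$ and normal quadratic part $-f_2$ on $x^\perp/x$.*

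*Proof.* Away from $A$ this follows from transversality. A line near $L_x$ is spanned by $(0,x')$ and $(1,u)$, where $x'$ is near $x$ and $u$ is a small vector in a complement of $x$. Writing $f_3(\cdot,\cdot,\cdot)$ for the polarization, the line lies on $X_\varepsilon$ if and only if
$$f_3(x')=0,\qquad f_2(x')+3f_3(u,x',x')=0,\qquad 2\langle x',u\rangle+3f_3(u,u,x')=0,$$
$$\varepsilon+f_2(u)+f_3(u)=0 .$$
The first three equations have independent differentials at $(x,0)$. They define a manifold that contains $A=\{u=0\}$, and $u$ identifies the normal space of $A$ in it with $x^\perp/x$. The last equation expresses $\varepsilon$ as a function on this manifold. ∎

Thus, near $A$, the variety $F_\varepsilon$ is a bundle over $A$ with fibre $\{u\in x^\perp/x: f_2(u)=-\varepsilon\}$, and $F_0$ is the bundle of null cones. In particular, $F^\circ$ is dense in $F_0$ if $p,q\ge2$. If $\min(p,q)=1$, then $A$ is open and closed in $F_0$.

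The gradient flow gives a map $\kappa\colon F_\varepsilon\to F_0$. It is a homeomorphism over $F^\circ$ and a bundle with fibre $S^{q-2}$ over $A$. A line $l$ is joined to $\kappa(l)$ by a path of lines in the pencil, so
$$\kappa_*[l]=[\kappa(l)]\quad\text{in }H_1(X_0).\tag{5.2}$$

Let $q=2$, and let $J$ be the rotation of $E_-$ through a right angle. For $\tilde x\in\tilde A$, the vectors $\pm J\tilde x_-$ are negative and orthogonal to $\tilde x$. They point to the two sheets of the hyperboloid $f_2(u)=-\varepsilon$. Hence the double covering $\kappa^{-1}(A)\to A$ is isomorphic to $\tilde A\to A$.

### 5.3. The upper bound

**5.3.1. Proposition.** *$F_\varepsilon$ has at most $N(b)$ components.*

*Proof.* We use Lemma 5.1.1 and Table 1. In types I and II, $F_\varepsilon\cong F^\circ$ has at most $N(a)=N(b)$ components.

If $q\ge3$, then $\kappa$ is onto with connected fibres. This gives the bound $N(a)+a$ in type III and $N(a)$ in type IV.

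If $q=2$, each $\kappa^{-1}(A_j)$ has at most two components. So $F_\varepsilon$ has at most $N(a)+a$ components, which settles type V.

There remains type IV with $q=2$. Here $p\ge3$ and $A$ has a one-sided component $A_1$. It suffices to show that each $\kappa^{-1}(A_j)$ lies in one component of $F_\varepsilon$. For $j=1$ this holds because $\tilde A_1$ is connected.

Let $j\ne1$ and $y\in A_j$. A real line of $Q$ through $y$ does not lie in $A$, since $h$ vanishes on $A_j$. It meets $A_1$ with odd multiplicity and $A_j$ with positive even multiplicity. So it meets $A_1$ in exactly one point, and transversally.

It follows that $A_1\cap y^\perp$ is a transverse hyperplane section of $A_1$. It is homeomorphic to the space of real lines of $Q$ through $y$, which is the connected sphere $S^{p-2}$. This section is dual to $h|_{A_1}\ne0$, so it does not separate $A_1$. Hence the lines $\lambda(x,y)$ with $x\in A_1\smallsetminus y^\perp$ all lie in one component of $F^\circ$.

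Now let $x_s\in A_1$ cross $y^\perp$ transversally at $s=0$. Let $\ell_s$ be the linear form of (5.1) for the pair $x_s,y$. The form $\ell_0$ is non-zero, and its zero $z$ is the third point of $A$ on the line $x_0y$. Thus $z\in A_j$, possibly with $z=y$.

Choose vectors $z_s$ and $w_s$ in the span of $x_s,y$, continuously in $s$, with $\ell_s(z_s)=0$ and $\ell_s(w_s)=1$. By (5.1), the line $\lambda(x_s,y)$ is spanned by $(0,z_s)$ and $(1,-2\langle x_s,y\rangle w_s)$. It therefore tends to $L_z$ as $s\to0$. For the two signs of $s$, it approaches along the opposite null vectors $\pm w_0\in z^\perp/z$.

Opposite null vectors lie on different nappes of the cone. So both points of $\kappa^{-1}(z)$ lie in one component of $F_\varepsilon$. ∎

## 6. Homology classes of lines

### 6.1. Classes on the nodal cubic

The class of the real part of an algebraic cycle depends only on its rational equivalence class [BH]. Hence all plane sections of $X_0$ by planes not contained in $X_0$ have the same class $\sigma_0=\kappa_*\sigma$. Let $L_i\in H_1(X_0)$ be the class of $L_x$ for $x\in A_i$. By (5.1),
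$$[\lambda(x,y)]=\sigma_0+L_i+L_j\qquad(x\in A_i,\ y\in A_j).\tag{6.1}$$
Pairs with $\langle x,y\rangle\ne0$ exist for all $i,j$, including $i=j$, because no $A_j$ lies in a hyperplane.

**6.1.1. Lemma.** *Let $a\ge1$. If $\min(p,q)=1$, then $L_1,\dots,L_a,\sigma_0$ is a basis of $H_1(X_0)$. If $p,q\ge2$, then $L_1,\dots,L_a$ is a basis, and $\sigma_0$ is the sum of the $L_i$ over the non-separating components.*

*Proof.* The space $X_0$ is the one-point compactification of $X^\circ$. Borel–Moore homology gives an exact sequence
$$H_1^{BM}(Z)\to H_1(X_0)\to H_1^{BM}(R_+)\oplus H_1^{BM}(R_-).$$
The image of the first map is spanned by the $L_i$. By duality, $H_1^{BM}(R_\pm)=H^{n-1}(R_\pm)$.

If $p,q\ge2$, both of these groups vanish. If $\min(p,q)=1$, their sum is $\mathbb Z/2$, generated by the trace of any real line of $P(E)$. It is therefore generated by the image of $[\lambda(x,y)]$, which equals the image of $\sigma_0$.

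So the listed classes generate $H_1(X_0)$, and they form a basis by Corollary 4.2.1. The formula for $\sigma_0$ follows by cutting $X_0$ with the plane spanned by $e$ and a real line of $Q$ not contained in $A$. ∎

Call a *frame* a collection of $b$ affinely independent classes $m_1,\dots,m_b\in H_1(X_\varepsilon)$ such that $\sigma$ and all $\sigma+m_i+m_j$ are classes of real lines. Frames are preserved by translation.

**6.1.2. Proposition.** *In types I–IV a frame exists.*

*Proof.* In type I we have $b=1$. Real lines exist by Lemma 5.1.1, and their class is the only non-zero one, namely $\sigma$.

In the other types $\kappa_*$ is injective, and we use (5.2), (6.1) and Lemma 6.1.1. In types II and IV, take the preimages of $\sigma_0+L_1+L_i$ for $i=1,\dots,a$. In type III, take the preimages of $L_1,\dots,L_a,\sigma_0$. The additional classes required in this case are the $L_i$, and they are realized because $\kappa\colon F_\varepsilon\to F_0$ is onto. ∎

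### 6.2. Walls of type V

For $\tilde x\in\tilde A$, let $\mu(\tilde x)\in H_1(X_\varepsilon)$ be the class of a line near $L_x$ on the sheet pointed to by $J\tilde x_-$. It depends only on the component of $\tilde A$ containing $\tilde x$. We use the notation $\lambda(x,y)$ also for the corresponding line on $X_\varepsilon$.

**6.2.1. Lemma.** *We have $\mu(\tilde x)+\mu(-\tilde x)=v$. If $\langle\tilde x,\tilde y\rangle<0$, then*
$$[\lambda(x,y)]=\sigma+\mu(\tilde x)+\mu(\tilde y).$$

*Proof.* Let $D$ be a small ball around $e$ in the chart $t=1$, and let $\varepsilon$ be much smaller still. The direction of the $E_-$-component defines a homotopy equivalence $X_\varepsilon\cap D\to S^1$, under which $v$ is the generator.

We may represent $\mu(\tilde x)$ by a line with $u$ close to a positive multiple of $J\tilde x_-$. Inside $D$ it sweeps the half-circle that goes from $\tilde x_-$ to $-\tilde x_-$ through $J\tilde x_-$. The line of class $\mu(-\tilde x)$ sweeps the other half-circle. Outside $D$ the two lines are close to each other. This proves the first formula.

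For the second, consider the plane section (5.1). Outside $D$ it is close to the union of the three lines, so the sum of these four cycles is homologous to a cycle in $X_\varepsilon\cap D$.

Since $\langle\tilde x,\tilde y\rangle<0$, the section meets $D$ in two arcs, lying in the quadrants $\xi,\eta>0$ and $\xi,\eta<0$. They sweep the angle between $\tilde x_-$ and $\tilde y_-$ and the opposite angle. These two angles form the symmetric difference of the half-circles swept by $\mu(\tilde x)$ and $\mu(\tilde y)$. The resulting cycle is therefore zero modulo 2. ∎

**6.2.2. Proposition.** *In type V a frame exists.*

*Proof.* Here $b=a+1$. By Lemma 6.2.1, both preimages of each $L_i$ under $\kappa_*$ are classes of lines. We follow the alternative of Lemma 2.2.1(2).

*One non-separating component, $A_1$.* Then $\sigma_0=L_1$, so $\sigma$ and $\sigma+v$ are classes of lines. Choose $\tilde x_i\in\tilde A$ over $A_i$, for $i=2,\dots,a$, pairwise non-orthogonal. We claim that, for distinct $i,j,k$,
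$$\langle\tilde x_i,\tilde x_j\rangle\langle\tilde x_j,\tilde x_k\rangle\langle\tilde x_k,\tilde x_i\rangle<0 .$$

This product is half the Gram determinant of the three null vectors. If it were positive, they would span a subspace of signature $(1,2)$. The conic that this subspace cuts on $Q$ would represent twice a generator of $\pi_1(Q)$, so it would meet $A_1$ at least twice. It would also meet each of the separating components $A_i,A_j,A_k$ with positive even multiplicity. This gives at least 8 intersections of a conic with a cubic that does not contain it, which is impossible.

By the claim, the signs of the $\tilde x_i$ can be chosen so that all $\langle\tilde x_i,\tilde x_j\rangle$ are negative. By Lemmas 6.1.1 and 6.2.1,
$$\sigma,\quad\sigma+v,\quad\mu(\tilde x_2),\ \dots,\ \mu(\tilde x_a)$$
is then a frame.

*Three non-separating components.* Then $a=3$ and $\sigma_0=L_1+L_2+L_3$. Choose preimages $m_i$ of $L_i$ with $m_1+m_2+m_3=\sigma+v$. For $\{i,j,k\}=\{1,2,3\}$, the class $\sigma+m_i+m_j=m_k+v$ is realized by a line, and so is $m_k$. Thus $m_1,m_2,m_3,\sigma$ is a frame, provided $\sigma$ is realized.

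The tangent space of $A$ at $x$ has dimension $n-2\ge2$ and lies in the Lorentzian space $x^\perp/x$. It therefore contains a positive vector. Moving $\tilde x$ along this vector, we find a nearby point $\tilde y\in\tilde A$ with $\langle\tilde x,\tilde y\rangle=-\frac12f_2(\tilde x-\tilde y)<0$. Then $[\lambda(x,y)]=\sigma$ by Lemma 6.2.1. ∎

### 6.3. Proof of Theorem 3.2.1 and Corollary 3.2.2

By Proposition 2.1.1 we may assume that $X=X_\varepsilon$. A frame provides $N(b)$ distinct classes of lines, and by Proposition 5.3.1 there are at most $N(b)$ components. So the components correspond bijectively to these classes.

Translate the frame so that $m_1=\sigma$. Each $m_i$ is then the class of a line, so $h(m_i)=1$. Affine independence now implies linear independence, and the $m_i$ form a basis. This proves the theorem.

The pairs $(X,l)$ form a locally trivial bundle over the deformation class of $X$, with fibre the real Fano variety. Its components are the monodromy orbits of the components of the fibre, and hence the orbits of the classes of lines.

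The monodromy acts linearly on $H_1$ and fixes $\sigma$. View the remaining classes as the edges of the complete graph on $b$ vertices. Three of them add up to $\sigma$ exactly when they form a triangle, so triangles are preserved. A triangle-preserving permutation of the edges of a complete graph is induced by a permutation of its vertices [Wh]. This proves the corollary. ∎

## 7. The complement

### 7.1. The mapping cone

As the equation has odd degree, the complement of $X_\varepsilon$ is homeomorphic to
$$U_\varepsilon=\{\varepsilon t^3+tf_2+f_3>0\}\subset S^{n+1}.$$
Put $W=\{f_3\ge0\}\subset\tilde Q$.

**7.1.1. Proposition.** *For small $\varepsilon>0$, the space $U_\varepsilon$ is homotopy equivalent to the mapping cone of the projection $W\to S^{q-1}$.*

*Proof.* The map $(t,x)\mapsto x/|x|$ has convex fibres on the open set $U_0$. It is therefore a homotopy equivalence onto its image
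$$\{f_2\ne0\}\cup\{f_2=0,\ f_3>0\}\subset S^n .$$
So $U_0$ is equivalent to the double mapping cylinder of $S^{p-1}\leftarrow W\to S^{q-1}$.

Outside small balls around the two points $(\pm1,0)$, the sets $U_0$ and $U_\varepsilon$ are isotopic. In Morse coordinates near $(-1,0)$, the region $\{f_2<0\}$ is replaced by $\{f_2<-\varepsilon\}$, which does not change the homotopy type. Near $(1,0)$, the region $\{f_2>0\}\simeq S^{p-1}$ is replaced by the contractible region $\{f_2>-\varepsilon\}$. This attaches a cone to the end $S^{p-1}$ of the cylinder. ∎

### 7.2. Proof of Theorem 3.3.1

Put $k=q-1$ and write $U=S^k\cup CW$. Cohomology is taken over a field.

A class of positive degree lifts to $H^*(U,CW)$. If a second class vanishes on $S^k$, it lifts to $H^*(U,S^k)$, and the product of the two lies in $H^*(U,U)=0$. Hence all products of classes of positive degree are multiples of $u^2$, where $u\in H^k(U)$ restricts to the generator of $H^k(S^k)$. If no such $u$ exists, all products vanish. We may also assume that $p\ge1$ and $k\ge1$, since otherwise there are no non-zero products.

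Let $C$ be the mapping cone of $\tilde Q\to S^k$. Its reduced cohomology is concentrated in degrees $p$ and $n$. There is a cofibre sequence
$$\tilde Q/W\to U\to C .$$

Let $\bar u\in H^k(\tilde Q,W)$ be the pull-back of $u$, and let $u'\in H^k(\tilde Q)$ be its image. The class $u'$ is pulled back from $S^k$, so the antipodal map preserves it up to sign. It vanishes on $W$, and hence also on $-W$. Since $W\cup(-W)=\tilde Q$, we get $\bar u^2=\bar u\cdot u'=0$.

So $u^2$ comes from $H^{2k}(C)$, and it can be non-zero only if $2k=p$ or $2k=n$. The second case is excluded. Indeed, $U$ is connected, and the closure of its complement in $S^{n+1}$ is the antipodal copy of $\bar U$, so $H^n(U)=0$ by Alexander duality. In the first case $n=p+q-1=3k$. ∎

## 8. Cubics with prescribed topology

### 8.1. Cubic polynomials on a sphere

**8.1.1. Lemma.** *Let $M\subset S^m$ be a compact submanifold of codimension zero. For all large $n$ there is a cubic polynomial $G$ on $\mathbb R^n$ with the following property. Zero is a regular value of $G$ on $S^{n-1}$, and $\{G\ge0\}\subset S^{n-1}$ is a regular neighbourhood of an embedded copy of $M$.*

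*Proof.* After a small isotopy, $M=\{\varphi\ge0\}$ for a polynomial $\varphi$ having zero as a regular value on $S^m$. Choose an odd number $d\ge\deg\varphi$. Let $T_j$ be the Euclidean space of symmetric $j$-tensors on $\mathbb R^{m+1}$, and write $\mathbb R^n=T_d\oplus T_{2d}\oplus\mathbb R^s$. Consider the cubic form
$$g(z,y,w)=y\cdot(z\otimes z)=y\cdot\operatorname{Sym}(z\otimes z).$$
On the unit sphere,
$$g\le|y|\,|\operatorname{Sym}(z\otimes z)|\le|y|\,|z|^2\le\frac2{3\sqrt3}.$$

The first inequality is an equality when $y$ is a positive multiple of $\operatorname{Sym}(z\otimes z)$. The third is an equality when $w=0$ and $|z|^2=2/3$. The second is an equality when $z\otimes z$ is symmetric. The components of $z\otimes z-\operatorname{Sym}(z\otimes z)$ span the usual quadrics generating the ideal of the Veronese variety. So the maximum of $g$ is attained exactly on
$$V=\Bigl\{\bigl(\sqrt{2/3}\,x^{\otimes d},\ \sqrt{1/3}\,x^{\otimes2d},\ 0\bigr):x\in S^m\Bigr\}\cong S^m .$$
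Each of the three defects vanishes to exactly second order transversally to its zero set, and the three conditions cut out $V$ cleanly. Hence $V$ is a non-degenerate critical manifold.

Homogenize the odd part of $\varphi$ to degree $d$ and the even part to degree $2d$. This shows that $\varphi$ is the restriction to $V$ of a linear function $\psi(z,y)$. Put
$$G=g-\frac2{3\sqrt3}+\eta\psi$$
with small $\eta>0$. Then $G<0$ away from $V$. By the Morse lemma with parameters, near $V$ we have $G=\eta\varphi_\eta(x)-|\zeta|^2$, where $\zeta$ is a normal coordinate and $\varphi_\eta\to\varphi$ in $C^1$. The claim follows. ∎

### 8.2. Proof of Theorem 3.4.1

Embed $K$ in some $S^m$. Let $M$ be the disjoint union of a regular neighbourhood of $K$ and a ball, and take $G$ from Lemma 8.1.1.

Put $f_2=|x|^2-x_0^2$ on $\mathbb R\oplus\mathbb R^n$. Let $f_3$ be the homogenization of $G$, slightly perturbed so that $A_{\mathbb C}$ is a transverse intersection. This is a wall of type II with $Q=S^{n-1}$ and $A=\partial P$, where $P=\{G\ge0\}\simeq K\sqcup\mathrm{pt}$.

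For large $n$ we have $A=A_1\sqcup A_2$. Here $A_2$ is an $(n-2)$-sphere, and by general position $A_1$ admits an $(n-m-2)$-connected map to $K$. The complement $S^{n-1}\smallsetminus P$ is $(n-m-3)$-connected.

By Lemma 5.1.1, $F_\varepsilon\cong F^\circ$ has a component $A_1\times A_2$. This proves (2).

In (4.1), the region $\bar R_-$ is a ball. The map $A\to\bar R_+$ is null-homotopic, since it factors through a proper subset of the sphere $Q$. Hence
$$X^\circ\simeq\mathbb{RP}^{n-1}\vee\Sigma A\simeq\mathbb{RP}^{n-1}\vee S^1\vee\Sigma A_1\vee S^{n-1},$$
and $X_\varepsilon$ is obtained from this by attaching two $n$-cells. Proposition 7.1.1 gives
$$U\simeq\Sigma P\vee\Sigma(S^{n-1}\smallsetminus P).$$
These two descriptions prove (1).

Finally, if $M$ consists of $b$ balls, then $a=b$, and Table 1 gives the last statement. ∎

## 9. Concluding remarks

### 9.1. Cartan's cubics

Let $k=1,2,4,8$. Consider the determinant on traceless Hermitian $3\times3$ matrices over the real division algebra of dimension $k$. It is Cartan's isoparametric cubic [Ca], and it has no real singular points. Its positive region on $S^{3k+1}$ is a tubular neighbourhood of the projective plane over that algebra.

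A small perturbation is a non-singular real cubic of dimension $n=3k$ whose complement has a non-zero cup square modulo 2. So the exception in Theorem 3.3.1 does occur for $n=6,12,24$. I do not know whether it occurs for other $n\ge4$.

### 9.2. The exotic threefold

For $k=1$, the real locus of Cartan's cubic consists of the symmetric matrices with eigenvalues $(1,0,-1)$, taken up to sign. It is the quotient of $SO(3)$ by the dihedral group of order 8, that is, the prism manifold $S^3/Q_{16}$. Thus Theorem 3.1.1 fails for $n=3$.

Among Krasnov's nine classes, only the exotic one can have this real locus. Its Seifert multiplicities are therefore $(2,2,4)$. This corrects the label $\Sigma(2,4,6)$ used in [FK3]. The count $1+\binom b2$ of components of the Fano surface does remain true for all nine classes, as one sees from Table 1 of [FK3].

### 9.3. Higher degree

Theorem 3.1.1 has no analogue for quartics. Every closed manifold is diffeomorphic to a real intersection of quadrics $q_1=\dots=q_s=0$, cut out cleanly, in a projective space of large dimension. The quartic $\sum q_i^2=\varepsilon|x|^4$ bounds a tubular neighbourhood of it. So every finitely presented group is the fundamental group of a real quartic, and three is the largest degree in which the fundamental group is restricted in all dimensions.
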